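\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pblm}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{finalremark}[theorem]{Final Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\Hom}{Hom}
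\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Finite representation type beyond ACM varieties]{Varieties of finite representation type which are not arithmetically Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C14, 14J60; Secondary 14J28, 16G60}
\keywords{Representation type, arithmetically Cohen-Macaulay sheaves, Ulrich sheaves, maximal Cohen-Macaulay modules}

\begin{abstract}
We construct a complex projective fourfold of general type with isolated quotient singularities, polarized by an ample and globally generated divisor, which is not arithmetically Cohen-Macaulay (ACM) and on which the ACM sheaves are exactly the direct sums of twists of a finite non-empty set of rank one Ulrich sheaves. In every dimension at least five we obtain a complete normal local $\CC$-algebra which is not Cohen-Macaulay, has non-isolated singularities, and has a finite non-zero number of indecomposable maximal Cohen-Macaulay modules.
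\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Horrocks' theorem, a vector bundle on $\PP^n$ without intermediate cohomology is a sum of twists of $\cO_{\PP^n}$ (cf.\ \cite{Hor}). Very few varieties are known to satisfy a theorem of this kind, that is, to carry only finitely many indecomposable arithmetically Cohen-Macaulay (ACM) sheaves up to twist. Among the ACM subvarieties of projective space of positive dimension, they are the linear spaces, the smooth quadrics, the rational normal curves, the cubic surface scroll and the Veronese surface (cf.\ \cite{EH}). The local picture is similar. A complete Cohen-Macaulay local ring with finitely many indecomposable maximal Cohen-Macaulay (MCM) modules has an isolated singularity (cf.\ \cite{Aus}). Over $\CC$ and in dimension at least three, the classical examples are the regular rings, the simple hypersurface singularities and the cones over the last two surfaces above (cf.\ \cite{AR}, \cite{LW}).

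Following \cite{DG}, the remaining varieties are divided into tame and wild ones. Mir\'o-Roig proved that the third Veronese embedding of a smooth ACM variety of dimension at least two is wild, and asked whether the three types are exhaustive (cf.\ \cite{MR}). Faenzi and Pons-Llopis settled this for reduced ACM schemes of positive dimension, which are wild apart from a short list. They left open the case of varieties which are not ACM (cf.\ \cite{FP}). It has recently been discovered that such a variety may have no ACM sheaf at all (cf.\ \cite{An1}, \cite{An2}), and that the completed cone over it may have no MCM module (cf.\ \cite{Ch}, \cite{OAI}, \cite{An3}). One could still hope that this is the only new phenomenon, and that a single ACM sheaf on a variety which is not ACM gives rise to many others. To exclude the trivial examples obtained by pinching, we restrict to normal varieties.

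\begin{pblm}\label{problem}
(a) Is a normal polarized complex variety with a finite non-zero number of indecomposable ACM sheaves, up to twist, necessarily ACM?

(b) Is a complete normal local $\CC$-algebra with a finite non-zero number of indecomposable MCM modules necessarily Cohen-Macaulay? Is its singularity isolated?
\end{pblm}

The purpose of this paper is to answer these questions in the negative. We construct a fourfold $X$ with ample canonical class, and an ample and globally generated divisor $H$ on it, such that $X$ is not ACM and every ACM sheaf splits as a sum of twists of finitely many rank one Ulrich sheaves (Theorem \ref{main}). The splitting extends to all MCM modules over the completed cone, graded or not, and it persists when variables are adjoined. This gives varieties of every dimension $\ge4$ and local rings of every dimension $\ge5$ (Corollary \ref{cor}). As far as we know these are the first such examples. The divisor $H$ is not very ample, so the problem for homogeneous coordinate rings is not decided here (see Final Remark \ref{final}).

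The idea is the following. The non-existence results just quoted rest on a consequence of Bogomolov's inequality, which for a surface says that the degree is at least the signature. In the case of equality, we show that MCM modules are controlled by Ulrich sheaves, and that these are projectively flat. So we need a variety in the equality case whose smooth locus has finite fundamental group, which carries an Ulrich sheaf, and on which twists of Ulrich sheaves have no extensions. We take $X=(B\times B)/\langle(w,w)\rangle$, where $B$ is an abelian cover of a K3 surface and $w$ is an involution with isolated fixed points. Ulrich sheaves come from the fact that a quadratic Gauss sum over $\FF_2$ has constant absolute value. Extensions vanish by the K\"unneth formula, because each relevant line bundle on the K3 surface either has no $\Hl^1$ in any twist, or passes from having no $\Hl^0$ to having no $\Hl^1$ at one common twist.

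The paper is organized as follows. Section 2 contains the definitions, the results we quote and the study of the equality case. In Section 3 we construct the K3 surface and the branch curve. In Section 4 we construct $X$ and prove the main theorem.

\vskip 2mm
\noindent\textbf{Notation.} We work over $\CC$. A \emph{polarized variety} $(X,H)$ is a normal projective variety with an ample and globally generated Cartier divisor. We write $\cE(t)=\cE\otimes\cO_X(tH)$, $\Gamma_*(\cE)=\bigoplus_t\Hl^0(X,\cE(t))$ and $R_X=\Gamma_*(\cO_X)$. A hat denotes completion at the irrelevant ideal. Semistable means slope semistable, $\equiv$ is numerical equivalence, and a sheaf is \emph{acyclic} if all its cohomology vanishes.

\section{Preliminaries}

Let $(X,H)$ be a polarized variety of dimension $m$. Then $m+1$ general sections of $H$ define a finite morphism $\pi:X\to\PP^m$, and $R_X$ is finite over $A=\CC[x_0,\dots,x_m]$.

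\begin{defn}
A coherent sheaf $\cE$ on $X$ is \emph{ACM} if $\Gamma_*(\cE)$ is an MCM $R_X$-module. Equivalently, its stalks are MCM and $\Hl^i(X,\cE(t))=0$ for $0<i<m$ and all $t$. It is \emph{Ulrich} if $\cE(-1),\dots,\cE(-m)$ are acyclic, or equivalently if $\pi_*\cE$ is trivial (cf.\ \cite[Proposition 2.1]{ESW}). We call $X$ \emph{ACM} if $\cO_X$ is ACM. We say that $X$ is of \emph{finite representation type} if the number of indecomposable ACM sheaves, up to twist and isomorphism, is finite and non-zero.
\end{defn}

We will use the following known results.

\begin{itemize}
\item[(Q1)] Let $\cG$ be a semistable torsion-free sheaf of rank $r$ on a smooth polarized $m$-fold $(W,H)$. Then $2r\ch_2(\cG)H^{m-2}\le c_1(\cG)^2H^{m-2}$ (cf.\ \cite[Theorem 7.3.1]{HL}). If $\cG$ is reflexive and $c_1(\cG)H^{m-1}=\ch_2(\cG)H^{m-2}=0$, then $\cG$ is an iterated extension of unitary flat bundles (cf.\ \cite[Theorem 2]{Sim}, \cite{UY}). If moreover $\pi_1(W)$ is finite abelian, $\cG$ is therefore a sum of torsion line bundles.

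\item[(Q2)] Let $W\to C$ be a surjective morphism from a smooth quasi-projective surface to a smooth curve, with connected general fibre $F$. If every fibre has a reduced component, then $\pi_1(F)\to\pi_1(W)\to\pi_1(C)\to1$ is exact (cf.\ \cite[Lemma 1.5]{Nor}).

\item[(Q3)] The complement of two disjoint smooth rational curves in a K3 surface is simply connected (cf.\ \cite[Theorem 1]{KZ}).

\item[(Q4)] An unramified morphism from a nodal curve of arithmetic genus zero to a K3 surface deforms along every small deformation of the surface on which its class remains algebraic (cf.\ \cite[\S4]{BHT}, \cite{Kem}).

\item[(Q5)] Let $Z$ be a simple normal crossing divisor on a simply connected smooth projective surface $Y$. Label its components $C$ by non-zero elements $g(C)$ generating an elementary abelian $2$-group $G$, so that components which meet have different labels. Assume that $Z_\psi=\sum_{\psi(g(C))=-1}C$ is divisible by $2$ in $\Pic(Y)$ for every character $\psi$ of $G$. Then there is a smooth connected $G$-cover $\rho:B\to Y$, branched along $Z$ with inertia $g(C)$ over $C$, and the $\psi$-eigensheaf of $\rho_*\cO_B$ is $\cO_Y(-\frac12Z_\psi)$ (cf.\ \cite{Par}).
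\end{itemize}

The next proposition treats the equality case. Its method comes from the non-existence proofs. The comparison of Harder--Narasimhan factors with a direct image on $\PP^m$ is that of \cite{An2}. Elementary modifications on the blow-up of the vertex are used as in \cite{Ch} and \cite{OAI}; see \cite{An3} for an exposition, and compare \cite{CS}.

\begin{proposition}\label{equality}
Let $(X,H)$ be a polarized variety of dimension $m\ge2$. Let $q:W\to X$ be a finite surjection from a smooth variety, \'etale outside a subset of codimension at least three. Assume that $X$ has a rank one Ulrich sheaf $\cL$ with $2c_1(\cL)\equiv K_X+(m+1)H$.
\begin{itemize}
\item[(1)] If $\pi_1(W)$ is finite abelian and $\cE$ is Ulrich, then $(q^*\cE)^{\vee\vee}$ is a sum of line bundles, each differing from $(q^*\cL)^{\vee\vee}$ by a torsion line bundle.
\item[(2)] If $\Ext^1(\cE,\cE(t))=0$ for all Ulrich sheaves $\cE$ and all $t>0$, then every MCM $\widehat R_X$-module is the completion of $\Gamma_*(\cE)$ for an Ulrich sheaf $\cE$.
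\end{itemize}
\end{proposition}

\begin{proof}
We regard $c_1$ and $\ch_2$ of a sheaf on $\PP^m$ as numbers. Let $S\subset X$ be the preimage of a general plane. It is smooth, $q$ is \'etale over it, and $2c_1(\cL|_S)\equiv K_S+3H$. For a torsion-free sheaf $\cG$ of rank $r$ on $X$ put $\cG'=\cG|_S\otimes\cL|_S^{-1}$. By Riemann--Roch,
$$\chi(\cG|_S(t))=r\chi(\cL|_S(t))+(t+\tfrac32)\,c_1(\cG')H+\ch_2(\cG').$$
Since $\pi_*\cL$ is trivial, comparison with Riemann--Roch on the plane gives
\begin{equation}\label{rr}
c_1(\pi_*\cG)=c_1(\cG')H,\qquad \ch_2(\pi_*\cG)=\ch_2(\cG').
\end{equation}
In particular $\nu(\cG)=c_1(\pi_*\cG)/\rk(\pi_*\cG)$ is an increasing affine function of the slope of $\cG$. If $\cG$ is semistable, so is $q^*\cG$ modulo torsion, and (Q1) and the Hodge index theorem give
\begin{equation}\label{bog}
\ch_2(\pi_*\cG)\le\tfrac12\rk(\pi_*\cG)\,\nu(\cG)^2.
\end{equation}

(1) Since $\pi_*\cE$ is trivial, $\cE$ is semistable and both numbers in \eqref{rr} vanish for $\cG=\cE$. Now apply (Q1) to $(q^*\cE)^{\vee\vee}\otimes(q^*\cL)^{\vee}$.

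(2) Let $\mathbf P$ be the blow-up of $\Spec\widehat A$ at the closed point, with exceptional divisor $D=\PP^m$, and let $\mathbf X=\mathbf P\times_{\PP^m}X$. We write $\pi:\mathbf X\to\mathbf P$ and $p:\mathbf X\to X$ for the projections. The scheme $\mathbf X$ is normal and contains $X=\pi^{-1}(D)$ as a Cartier divisor with conormal bundle $\cO_X(1)$. The complement of $X$ is the punctured spectrum of $\widehat R_X$.

Let $M$ be an MCM module. It is free over $\widehat A$, say of rank $r$. Consider a reflexive extension $\cM$ to $\mathbf X$ of the sheaf defined by $M$ on $\mathbf X\setminus X$. Then $\cM|_X$ is torsion-free, and $\cV=\pi_*\cM$ is a reflexive extension of $\cO^r_{\mathbf P\setminus D}$. For sheaves on $D$ put $e=\ch_2-\frac12c_1$, so that $e(\cQ(1))=e(\cQ)+c_1(\cQ)$.

Choose $k$ with $\cV\subset\cO(kD)^r$, and put $\cV_j=\cV+\cO(-jD)^r$ for $j\ge-k$. Then $\cV_j=\cV$ for large $j$, and $\cV_j/\cV_{j+1}=\cQ_j(j)$ for a quotient $\cQ_j$ of $\cO_D^r$. In particular $c_1(\cQ_j)\ge0$. At the generic point of $D$ we have $\cV=\bigoplus\cO(-a_iD)$ in a suitable basis of $\cO^r$, and the rank of $\cQ_j$ is the number of indices with $a_i>j$. In the Grothendieck group of $D$,
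$$[\cV|_D]=r[\cO_D(-k)]+\sum_j\big([\cQ_j(j+1)]-[\cQ_j(j)]\big).$$
Hence
\begin{equation}\label{energy}
c_1(\cV|_D)=\sum_ia_i,\qquad e(\cV|_D)=\sum_i\frac{a_i(a_i-1)}2+\sum_jc_1(\cQ_j).
\end{equation}
So $e(\cV|_D)$ is a non-negative integer, and it bounds the $a_i$. Choose $\cM$ with $e(\cV|_D)$ minimal and, subject to this, with $c_1(\cV|_D)$ minimal.

Let $0\to\cK\to\cM|_X\to\cQ\to0$ be exact with $\cQ$ torsion-free. Then $\cM'=\ker(\cM\to\cQ)$ is another reflexive extension, and $\cM'|_X$ is an extension of $\cK$ by $\cQ(1)$. Replacing $\cM$ by $\cM'$ changes $e$ by $c_1(\pi_*\cQ)$. Replacing it by $\cM'(X)$ changes $e$ by $-c_1(\pi_*\cK(-1))$ and lowers $c_1$ by $\rk\pi_*\cK$. By minimality, the Harder--Narasimhan factors $\cG_l$ of $\cM|_X$ satisfy $0\le\nu(\cG_l)<1$. By \eqref{bog},
$$0\le e(\cV|_D)\le\tfrac12\sum_l\rk(\pi_*\cG_l)\big(\nu(\cG_l)^2-\nu(\cG_l)\big)\le0.$$
Thus $e(\cV|_D)=c_1(\cV|_D)=0$, and \eqref{energy} shows that all $a_i$ are zero. By reflexivity $\cV=\cO^r$. Therefore $\cE=\cM|_X$ is Ulrich and $M=\Hl^0(\mathbf X,\cM)$.

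The obstruction to lifting a map $\cE\to p_*(\cM/\cM(-jX))$ to $p_*(\cM/\cM(-(j+1)X))$ lies in $\Ext^1(\cE,\cE(j))=0$. By the theorem on formal functions, the identity of $\cE$ extends to a map $p^*\cE\to\cM$. It is surjective by Nakayama's lemma, hence an isomorphism, since both sheaves are torsion-free of the same rank. Taking global sections concludes the proof.
\end{proof}

\section{A configuration of rational curves on a K3 surface}

Let $e_1,\dots,e_8$ be an orthonormal basis of $\QQ^8$ for a product $\langle\,,\rangle$. The vectors of $\ZZ^8\cup(\ZZ+\frac12)^8$ with even sum of coordinates form the lattice $E_8$, and those with odd sum form the coset $\Sigma=e_1+E_8$. A \emph{root} is a vector $x\in E_8$ with $|x|^2=2$. Let $u$ be a large power of $2$, and put
$$U=u(0,0,0,0,1,1,1,1),\qquad U'=(1,1,1,1,-\tfrac12,-\tfrac12,\tfrac12,\tfrac12),$$
$$V=\{U,U'\}^\perp=\{x:\ x_1+x_2+x_3+x_4=x_5+x_6=-x_7-x_8\}.$$
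For $x\in V$ we denote the common value of these three sums by $\sigma(x)$. It is also the sum of all the coordinates. The orthogonal projection of $V$ onto $\ker\sigma$ is $x\mapsto x-\sigma(x)\zeta$, where $\zeta=\frac14(1,1,1,1,2,2,-2,-2)$ and $|\zeta|^2=\frac54$. In particular $\sigma$ vanishes on the roots in $V$, since it is even on them.

We fix the following roots $Q_i\in V$, powers of two $N_i$ and signs $\theta_i$:
$$\begin{array}{c|ccccccc}
i&1&2&3&4&5&6&7\\ \hline
Q_i&e_1-e_2&e_3-e_4&e_5-e_6&e_2-e_3&e_1-e_4&e_5-e_6&e_7-e_8\\
N_i&2&4u&4u&4u&4u&16u&2\\
\theta_i&+&+&+&-&-&-&-
\end{array}$$
Roots with the same sign are orthogonal, and
\begin{equation}\label{mu}
\mu_+:=\sum_{\theta_i=+}\frac{N_i^2}2=16u^2+2,\qquad \mu_-:=\sum_{\theta_i=-}\frac{N_i^2}2=144u^2+2.
\end{equation}
Let $G_i$ be an $\FF_2$-vector space with $N_i^2$ elements. Let $I$ be the set of all $\iota=(i,b)$ with $1\le i\le7$ and $b\in G_i$. Its cardinality is even. We single out the element $o=(1,0)$.

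\begin{lemma}\label{points}
For large $u$ there are points $p_\iota\in\Sigma\cap V$, for $\iota=(i,b)\ne o$, with $|p_\iota|^2=4u^2+1$ and $\langle p_\iota,Q_i\rangle=1$, such that the sets
$$\pm\{p_\iota,\ p_\iota-Q_i\},\qquad \pm\{U+e_1,\ U-e_1,\ U+e_2,\ U-e_2\},$$
which we call \emph{clusters}, have the following property. If $p\in\alpha$ and $p'\in\beta$ belong to different clusters, then $p-p'$ is not a scalar multiple of a root, and it is not in the span of the differences inside $\alpha$ and inside $\beta$.
\end{lemma}

\begin{proof}
We first count the candidates. For odd integers $\sigma,y_1,\dots,y_5$ with $\sigma+y_1+y_2+y_3\equiv0\pmod 4$, define $p=(x_1,\dots,x_8)\in\Sigma\cap V$ by
\begin{gather*}
4(x_1,x_2,x_3,x_4)=\sigma(1,1,1,1)+y_1(1,1,-1,-1)+y_2(1,-1,1,-1)+y_3(1,-1,-1,1),\\
2(x_5,x_6,x_7,x_8)=(\sigma+y_4,\ \sigma-y_4,\ -\sigma+y_5,\ -\sigma-y_5).
\end{gather*}
The congruence can always be achieved by changing the sign of $y_1$, and
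$$4|p|^2=5\sigma^2+y_1^2+y_2^2+y_3^2+2y_4^2+2y_5^2.$$
For the root $e_5-e_6$ we take $y_4=1$, and we must solve
$$y_1^2+y_2^2+y_3^2=16u^2+2-5\sigma^2-2y_5^2.$$
For the root $e_1-e_2$ we take $y_2=1+2j$ and $y_3=1-2j$, and we must solve
$$y_1^2+(y_4+y_5)^2+(y_4-y_5)^2=16u^2+2-5\sigma^2-8j^2.$$
The right hand sides are $3$ and $5$ modulo $8$. Every representation of them as a sum of three squares, with an odd square first, gives a solution in odd integers. By the theorems of Gauss and Siegel, a positive integer $h\equiv3,5\pmod8$ has $\gg h^{1/2-\delta}$ such representations for every $\delta>0$ (cf.\ \cite{Gro}). Letting $\sigma$ and $y_5$, or $\sigma$ and $j$, range over $[1,u]$, we find $\gg u^{3-2\delta}$ candidates. The other $Q_i$ reduce to these two by permuting $x_1,\dots,x_4$, or by replacing $(x_5,x_6,x_7,x_8)$ with $-(x_8,x_7,x_6,x_5)$.

Now choose the $O(u^2)$ points $p_\iota$ one at a time. Between a new cluster and its negative the property is automatic, because the differences lie in $V\setminus\ker\sigma$. For each earlier cluster $\beta$, the condition on roots excludes a bounded number of candidates, since a line meets a sphere in at most two points. The condition on the span is automatic if $\beta$ has four points, as one sees by pairing with $U$. Otherwise it excludes only points of a fixed plane lattice which lie on a circle of radius $O(u)$, and there are $O(u^{2/3})$ of these (cf.\ \cite{Jar}). So at each step only $O(u^{8/3})$ candidates are excluded.
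\end{proof}

We fix $u$ and these points. All clusters lie on one sphere, so no three of their points are collinear.

Let $T$ be a rational elliptic surface with irreducible fibres, obtained by blowing up the base points of a pencil of plane cubics, and let $\varphi$ be the class of a fibre. The lines through the first base point define a conic bundle, of class $c$, with eight singular fibres. Write their components as $\frac12c\pm e_j$. This identifies the orthogonal complement of $c$ and $\varphi$ in $\Pic(T)_\QQ$ with $\QQ^8$, endowed with $-\langle\,,\rangle$. For a suitable sign of $e_8$, it identifies the Mordell--Weil group $\varphi^\perp/\ZZ\varphi$ with $E_8$. The sections are
$$S_p=\tfrac12c+\tfrac12(|p|^2-1)\varphi+p\quad(p\in\Sigma),\qquad\text{with}\quad S_p\cdot S_{p'}=\tfrac12|p-p'|^2-1.$$
For $v\in E_8$, translation by $v$ shows that the curves $S_{v+e_j}+S_{v-e_j}$ are the eight singular fibres of a conic bundle. Let $Z_T$ be the union of the $S_p$, for $p$ in a cluster. Sections from different clusters meet. The sections of one cluster lie in two singular fibres of a conic bundle.

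\begin{lemma}\label{rational}
For general $T$ and a general fibre $E_\infty$, the divisor $Z_T$ has simple normal crossings and $\pi_1(T\setminus(Z_T\cup E_\infty))$ is abelian.
\end{lemma}

\begin{proof}
The surfaces $T$ are parametrized by an open set $\mathcal U\subset(\PP^2)^8$ of base points $(t_1,\dots,t_8)$. Let $\mathcal I\to\mathcal U$ be the $\PP^1$-bundle of cubics through these points. A non-zero $a\in E_8$ is represented by a plane class with multiplicities $m_1,\dots,m_8$ at the $t_k$ and $0$ at the ninth base point. If $p-p'=a$, then $S_p\cap S_{p'}$ is the fibre over $T$ of the zero scheme $\Delta_a\subset\mathcal I$ of $a$, viewed as a section of the relative Jacobian. For a fixed cubic, $\Delta_a$ is given by $\sum m_kt_k=0$ in the group law with a flex as origin. Hence $\Delta_a$ is smooth, and $\Delta_a\cap\Delta_{a'}$ has codimension two when $a$ and $a'$ are independent. By generic smoothness, and since no three of our points are collinear, $Z_T$ has simple normal crossings for general $T$.

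By (Q2), for every $T$ the group $\Pi=\pi_1(T\setminus(Z_T\cup E_\infty))$ is generated by loops in a general fibre. It is enough to show that $\Pi$ is abelian for one surface. Indeed, the exterior of a regular neighbourhood of $Z_T\cup E_\infty$ embeds in the corresponding complement for all nearby surfaces, and it contains these generators.

We use surfaces with a cuspidal fibre $E$, whose smooth locus we identify with $\CC$. Nine points of $\CC$ with sum zero amount to a homomorphism $\xi:E_8\to\CC$. If $\xi$ vanishes on no root, their blow-up is a surface $T_\xi$ with irreducible fibres, and after a translation $S_p$ meets $E$ at $\xi(p)$. Over a dense Zariski open set $\Omega$ of pairs $(\xi,E_\infty)$, the family $(T_\xi,Z_T,E,E_\infty)$ is topologically locally trivial. We work over $\Omega$.

A tubular neighbourhood of $E$, minus $Z_T$, retracts onto the punctured sphere $E\setminus Z_T$. So $\Pi$ is generated by meridians of the points $\xi(p)\in\CC$. When the numbers $\re\xi(p)$ are distinct, we take the meridians $\gamma_p$ which reach $\xi(p)$ vertically from a base point far below. They are constant on each chamber of the real arrangement $\re\xi(p-p')=0$. Crossing a wall at a general point exchanges some disjoint pairs of adjacent points, and in each such pair one meridian is conjugated by the other or by its inverse.

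We claim that if an exchanged pair $p,p'$ belongs to different clusters, then $\gamma_p$ and $\gamma_{p'}$ commute. Move inside the chamber towards a general $\xi_0$ in the wall with $\xi_0(p-p')=0$. By Lemma \ref{points}, $\xi_0$ vanishes on no root. On $T_{\xi_0}$ the sections $S_p$ and $S_{p'}$ meet at a point of $E$ which lies on no other component of $Z_T$. Their intersection in the total space of the family is smooth there, because $\xi\mapsto\xi(p-p')$ is a submersion. So for general $\xi$ close to $\xi_0$ they cross transversally near that point, and the claim follows.

Consequently the subgroup $\Pi_\alpha$ generated by the $\gamma_p$, for $p$ in a cluster $\alpha$, is unchanged by every wall crossing. Let $\alpha\ne\beta$. By Lemma \ref{points} there is a real $\xi_1$ which is constant on $\alpha$ and on $\beta$, with different values. Let $\re\xi$ run along a general line with direction $\xi_1$. No two points of $\alpha$, and no two points of $\beta$, are ever exchanged, so their meridians do not change. On the other hand, each point of $\alpha$ is exchanged with each point of $\beta$. Hence $\Pi_\alpha$ and $\Pi_\beta$ commute, and all these subgroups are normal.

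The quotient $\Pi/\prod_{\beta\ne\alpha}\Pi_\beta$ is the fundamental group of the complement of $E_\infty$ and of the sections of $\alpha$. It is a quotient of the fundamental group of the complement of $E_\infty$ and of two singular fibres of a conic bundle. The latter surface is fibred over $\CC^*$ with general fibre $\CC^*$. The generator of the fibre group is a meridian of $E_\infty$, and it dies in a component of a third singular fibre. So the quotient is cyclic by (Q2). Therefore $\Pi_\alpha$ is cyclic modulo a central subgroup, hence abelian, and $\Pi$ is abelian.
\end{proof}

Take $T$ and $E_\infty$ general. Let $Y_0\to T$ be the double cover branched along two general fibres close to $E_\infty$. It is a K3 surface, and the preimage $Z_0$ of $Z_T$ has simple normal crossings. The complement in $T$ of a tube around $E_\infty$ lifts to $Y_0$ and contains a general fibre. So $\pi_1(Y_0\setminus Z_0)$ is abelian by (Q2).

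We use the same symbols for classes on $T$ and for their pull-backs, and we put $f=\varphi/2$. On $Y_0$ we have
$$c^2=f^2=0,\qquad c\cdot f=2,\qquad x\cdot x'=-2\langle x,x'\rangle\quad(x,x'\in\QQ^8).$$
Let $\Lambda$ be the lattice spanned by $f$ and all the $S_p$, $p\in\Sigma$. It is primitive in $\Pic(Y_0)$, because the fibres are irreducible and the sections invariant under the covering involution come from $T$. Its elements have the form
\begin{equation}\label{lattice}
C=\tfrac d2\,c+yf+x,\qquad d,y\in\ZZ,\quad x\in de_1+E_8,\qquad C^2=2dy-2|x|^2.
\end{equation}
If $C^2=-2$, then $d$ is odd, and so is the sum of the coordinates of $x$. Put
$$H_0=c+8u^2f,\qquad H=2H_0,\qquad F_\pm=H_0\pm2U.$$
The class $H_0$ is ample, $H_0^2=32u^2$, and $S_p=\frac12H_0+p$ for $p$ in a cluster. The classes $F_\pm$ come from conic bundles, so they are nef of square zero. The clusters with four points give the curves $\frac12F_\pm+e_j$ and $\frac12F_\pm-e_j$, for $j=1,2$, which form two fibres of type $I_2$ in each pencil $|F_\pm|$.

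For an integer $n>0$, define $\ell:\Lambda\to\QQ$, in the notation \eqref{lattice}, by
$$\ell(C)=\frac{\langle x,U\rangle}{8u^2}-(n+\tfrac12)\langle x,U'\rangle.$$
Let $Y$ be a very general, sufficiently small deformation of $Y_0$ among those on which $\ker\ell$ remains algebraic. Then $\Pic(Y)=\ker\ell$. On $Y$, the class $f$ is an elliptic pencil, $H_0$ is ample and $H$ is globally generated (cf.\ \cite[Chapter 2]{Huy}). The surface $Y$ depends on $n$, but $\Lambda$ does not.

To each $\iota=(i,b)\in I$ we attach a \emph{quadruple} $(C_{\iota1},C_{\iota2},C_{\iota3},C_{\iota4})$ in $\Pic(Y)$. For $\iota\ne o$ it is $(S_{p},S_{p-Q_i},S_{Q_i-p},S_{-p})$, where $p=p_\iota$. For $\iota=o$ it is
$$\big((n+\tfrac12)F_++e_1,\ \ (n+\tfrac12)F_++e_2,\ \ (n+\tfrac12)F_--e_2,\ \ (n+\tfrac12)F_--e_1\big).$$
We call $\{C_{\iota1},C_{\iota2}\}$ and $\{C_{\iota3},C_{\iota4}\}$ the two \emph{pairs} of the quadruple. In all cases,
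\begin{equation}\label{quad}
C_{\iota1}-C_{\iota2}=C_{\iota3}-C_{\iota4}=Q_i,\qquad C_{\iota1}+C_{\iota2}+C_{\iota3}+C_{\iota4}\in2\ZZ_{>0}\,H_0.
\end{equation}

\begin{proposition}\label{curves}
The classes $C_{\iota j}$ are represented by smooth rational curves on $Y$, and the two curves of a pair are disjoint. Their union $Z$ has simple normal crossings, and $\pi_1(Y\setminus Z)$ is abelian.
\end{proposition}

\begin{proof}
For $\iota\ne o$ we deform the sections by (Q4). For $C_{o1}$, consider the $I_2$ fibre with components $\frac12F_+\pm e_1$, on which $\ell$ takes the values $-n$ and $n+1$. In its universal cover take a chain of $2n+1$ rational curves, beginning and ending over $\frac12F_++e_1$. The map from this chain to $Y_0$ is unramified and has class $C_{o1}$, so it deforms to $Y$ by (Q4). The function $\ell$ is non-zero on every proper connected subchain, so the deformed chain is irreducible. Its class has square $-2$, so the deformed map is an embedding of $\PP^1$. The other $C_{oj}$ are obtained in the same way from the other three $I_2$ fibres. Thus each cluster gives one pair of disjoint curves.

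Identify $Y$ with $Y_0$ as a differentiable manifold. Then $Z$ lies in a thin regular neighbourhood of $Z_0$. Along a component $\Gamma$ of $Z_0$, away from the nodes of the four $I_2$ fibres, the corresponding curve of $Z$ consists of disjoint sheets which are $C^1$-close to $\Gamma$. Near those nodes there is only one smooth curve of $Z$. Hence $Z$ has simple normal crossings.

Let $\Pi=\pi_1(Y\setminus Z)$, and let $\Pi_0\subset\Pi$ be the image of the fundamental group of the exterior of the neighbourhood. It is abelian, and it is generated by the meridians $\gamma_\Gamma$ of the components of $Z_0$. Let $K_\Gamma$ be the image of the fundamental group of a normal disc to $\Gamma$ with $Z$ removed, joined to the base point through the exterior. It contains $\gamma_\Gamma$. Up to conjugation by $\Pi_0$ it does not depend on the disc, since the sheets are disjoint. By (Q2), applied to the pencil $|f|$, the group $\Pi$ is generated by $\Pi_0$ and the $K_\Gamma$.

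Let $\Gamma$ and $\Gamma'$ belong to different clusters. They meet, and near a common point $Z$ consists of disjoint, almost horizontal graphs $y=a_j(x)$ and disjoint, almost vertical graphs $x=b_l(y)$. The graphs $y=a_j(\lambda x)$ and $x=b_l(\lambda y)$, for $0\le\lambda\le1$, give an isotopy to a grid, whose complement is a product. So $K_\Gamma$ commutes with some $\Pi_0$-conjugate of $K_{\Gamma'}$. As $\Pi_0$ is abelian, it follows that $\gamma_{\Gamma'}$ centralizes every $\Pi_0$-conjugate of $K_\Gamma$. Now every element of $\Pi_0$ is a product of meridians from the cluster of $\Gamma$, which centralize the conjugates of $K_{\Gamma'}$, and of meridians from other clusters, which centralize the conjugates of $K_\Gamma$. Hence all $\Pi_0$-conjugates of $K_\Gamma$ commute with all those of $K_{\Gamma'}$.

Let $\Pi_\alpha$ be generated by the $\Pi_0$-conjugates of the $K_\Gamma$, for $\Gamma$ in the cluster $\alpha$. These subgroups commute with each other and generate $\Pi$. So $\Pi_\alpha$ is the normal closure of the meridians of the corresponding pair. By (Q3) we have $\Pi=\prod_{\beta\ne\alpha}\Pi_\beta$. Thus every $\Pi_\alpha$ is central, and $\Pi$ is abelian.
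\end{proof}

The quadruple $o$ has been made much larger than the others in order to obtain part (iii) of the next lemma.

\begin{lemma}\label{cohom}
For large $n$, the following hold on $Y$.
\begin{itemize}
\item[(i)] Let $D=\sum_{\theta_i=\theta}\pm\frac12N_iQ_i$, with arbitrary signs. Then $\cO_Y(D+sH)$ is acyclic for $s=\pm\frac12$ if $\theta=+$, and for $s=\pm\frac32$ if $\theta=-$.
\item[(ii)] If $Z'$ is a union of quadruples, then $\Hl^1(Y,\cO_Y(tH-\frac12Z'))=0$ for all $t\in\ZZ$.
\item[(iii)] There is an integer $t_0>1$ such that, whenever $Z'$ consists of exactly one pair from each quadruple, $\cO_Y(tH-\frac12Z')$ has no $\Hl^0$ for $t<t_0$ and no $\Hl^1$ for $t\ge t_0$.
\end{itemize}
In {\rm(ii)} and {\rm(iii)}, the divisor $Z'$ is divisible by $2$ in $\Pic(Y)$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{quad}, because the sum of a pair is congruent to $Q_i$ modulo $2$ and $N_i^2$ is even. In (ii) the line bundle is a power of $\cO_Y(H_0)$, so it has no $\Hl^1$.

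(i) By \eqref{mu}, $(D+sH)^2=-2\mu_\theta+128u^2s^2=-4$, so the Euler characteristic is zero. By Serre duality it is enough to show that $D+sH$ is not effective for $s>0$. Suppose it is. Its components $C$ satisfy $C^2\ge-2$ and $0<C\cdot H\le\frac32H^2$, so they lie in a finite subset of $\Lambda$ independent of $n$. For large $n$, the equation $\ell(C)=0$ then forces $x\in V$, in the notation \eqref{lattice}. Put $C'=C-\sigma(x)\zeta$. Then
$$C'^2=C^2+\tfrac52\sigma(x)^2\ge0,$$
because $\sigma(x)$ is odd when $C^2=-2$. Also $C'\cdot H>0$. Since $\sigma(D)=0$, the class $D+sH$ is a sum of such classes $C'$. So its square is non-negative, a contradiction.

(iii) Let $F$ be $F_-$ if $Z'$ contains $C_{o1}$, and $F_+$ otherwise. Using $F_++F_-=2H_0$ we find
$$tH-\tfrac12Z'=(n+\tfrac12)F+\lambda H_0+v,\qquad \lambda=2t-2n-1-\tfrac12(|I|-1)\in\ZZ+\tfrac12.$$
Here $v\in\QQ^8$ is orthogonal to $U$, hence to $F$, and it lies in a finite set independent of $n$. The number $\lambda$ does not depend on $Z'$. Let $t_0$ be the least $t$ with $\lambda>0$.

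By Riemann--Roch, the class of an irreducible curve $C\subset Y$ is effective on $Y_0$, so $C\cdot F\ge0$. If $\lambda<0$, our class has negative product with $F$, so it has no sections.

For $\lambda>0$, by Kodaira vanishing it is enough to prove that $\Phi=(n+\frac12)F+\Psi$ is ample, where $\Psi=\frac12H_0+v$. Since $F\cdot\Psi>0$, we can fix $n_0$ such that $\Phi_0=n_0F+\Psi$ lies in the positive cone. Then so does $\Phi$ for $n\ge n_0$. It remains to check that $C\cdot\Phi>0$ for every $(-2)$-curve $C\subset Y$.

Only finitely many $(-2)$-classes of $\Lambda$ satisfy $C\cdot H>0\ge C\cdot\Phi_0$. So for large $n$ we have $C\cdot\Phi>0$ whenever $C\cdot F>0$. Suppose that $C\cdot F=0$, say with $F=F_+$; the other case is symmetric. In the notation \eqref{lattice} this means that $y=2\langle x,U\rangle-d|U|^2$, and then $C^2=-2|x-dU|^2$. So $x=dU\pm e_j$, and $0=\ell(C)=\frac d2\pm\ell(e_j)$. For $j\ge5$ we have $\ell(e_j)=\frac1{8u}\pm\frac{2n+1}4\notin\frac12\ZZ$. Hence $j\le4$ and $C=(n+\frac12)F\pm e_j$. Then $C\cdot\Phi=(n+\frac12)F\cdot\Psi\pm e_j\cdot\Psi$, which is positive for large $n$.
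\end{proof}

From now on, $n$ and $Y$ are fixed so that Lemma \ref{cohom} holds.

\section{The representation type of the fourfold}

Let
$$G=\FF_2w\oplus\bigoplus_{i=1}^7(\FF_2z_i\oplus G_i).$$
For $\iota=(i,b)$, label the first pair of the quadruple by $z_i+b$ and the second by $z_i+b+w$. By a \emph{pattern} we mean a function $\eps$ from the components of $Z$ to $\{\pm1\}$. We put
$$Z_\eps=\sum_{\eps(C)=-1}C,\qquad D_\eps=\tfrac14\sum_C\eps(C)\,C=\tfrac14Z-\tfrac12Z_\eps.$$
A character $\psi$ of $G$ gives a pattern through the labels. The divisor $Z_\psi$ is a union of quadruples if $\psi(w)=1$, and it consists of one pair from each quadruple otherwise. So (Q5) gives a smooth $G$-cover $\rho:B\to Y$, and $K_B\equiv\frac12\rho^*Z$ is ample by \eqref{quad}.

If $\Theta\in\Pic(Y)_\QQ$ and $\Theta-\frac12Z_\eps\in\Pic(Y)$, we have the $G$-linearized line bundle
$$\cN(\Theta,\eps)=\rho^*\cO_Y(\Theta-\tfrac12Z_\eps)\otimes\cO_B\big((\rho^*Z_\eps)_{\rm red}\big)\equiv\rho^*\Theta.$$
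The $\psi$-eigensheaf of its direct image is $\cO_Y(\Theta-\frac12Z_{\eps\psi})$. Indeed, a simple pole over a component $C$ of $Z_\eps$ enlarges this eigensheaf exactly when $\psi(C)=-1$. Under tensor product the classes $\Theta$ add and the patterns multiply. Replacing $\eps$ by $\eps\psi$ only twists the linearization by $\psi$.

By Proposition \ref{curves}, the quotient of $\pi_1(Y\setminus Z)$ by the squares of the meridians is a finite elementary abelian $2$-group. The group $\pi_1(B)$ is the kernel of its map to $G$. So $\pi_1(B)$ is finite abelian, and each of its characters extends to this quotient, where it defines a double cover of $Y$ branched along some $Z_\eps$. Hence every torsion line bundle on $B$ has the form $\cN(0,\eps)$.

The involution $w$ is not a label, so it fixes no curve. It has fixed points, because the two pairs of a quadruple meet. We define
$$q:B\times B\longrightarrow X=(B\times B)/\langle(w,w)\rangle.$$
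Let $\tau:X\to Y\times Y$ be the induced finite map. We polarize $X$ by $\tau^*(\cO_Y(H)\boxtimes\cO_Y(H))$, and we denote this polarization again by $H$.

Put $\Theta=\frac14Z+\frac52H$. For patterns $\eps_1,\eps_2$ with $D_{\eps_1},D_{\eps_2}\in\Pic(Y)$, let $\cL(\eps_1,\eps_2)$ be the invariant part of $q_*(\cN(\Theta,\eps_1)\boxtimes\cN(\Theta,\eps_2))$. It is a reflexive sheaf of rank one with $2c_1\equiv K_X+5H$. With $s=t+\frac52$ we have
\begin{equation}\label{push}
\tau_*\cL(\eps_1,\eps_2)(t)=\bigoplus_{\psi_1(w)=\psi_2(w)}\cO_Y(D_{\eps_1\psi_1}+sH)\boxtimes\cO_Y(D_{\eps_2\psi_2}+sH).
\end{equation}

We say that a pattern has \emph{type} $\eta\in\{\pm1\}$ if its values on every quadruple $\iota=(i,b)$ have the form $a_\iota\cdot(1,-1,\eta\theta_i,-\eta\theta_i)$, with $a_\iota=\pm1$. If $\eps$ has type $\eta$, then $\eps\psi$ has type $\eta\psi(w)$.

\begin{proposition}\label{key}
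With the above notation:
\begin{itemize}
\item[(1)] Some $\cL(\eps_1,\eps_2)$ is Ulrich.
\item[(2)] Every Ulrich sheaf on $X$ is a direct sum of sheaves $\cL(\eps_1,\eps_2)$.
\item[(3)] If $\cL(\eps_1,\eps_2)$ is Ulrich, then $\eps_1$ has some type $\eta$ and $\eps_2$ has type $-\eta$.
\item[(4)] $\Ext^1(\cE,\cE'(t))=0$ for all Ulrich sheaves $\cE,\cE'$ on $X$ and all $t\in\ZZ$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that a pattern $\eps$ takes the values $(a_{i,b},-a_{i,b},a'_{i,b},-a'_{i,b})$ on the quadruple $(i,b)$. By \eqref{quad},
\begin{equation}\label{fourier}
D_{\eps\psi}=\frac14\sum_{i=1}^7\psi(z_i)\,d_i(\psi)\,Q_i,\qquad d_i(\psi)=\sum_{b\in G_i}\psi(b)\big(a_{i,b}+\psi(w)a'_{i,b}\big).
\end{equation}

(1) The dimension of $G_i$ is even. In coordinates $b=(b_1,b_2,\dots)$, put $a_{i,b}=(-1)^{b_1b_2+b_3b_4+\cdots}$. Then $\sum_b\psi(b)a_{i,b}=\pm N_i$ for every $\psi$; this is the basic bent function of \cite{Rot}. Let $\eps_1$ and $\eps_2$ be the patterns of types $+1$ and $-1$ with these $a_{i,b}$. If $\psi_1(w)=\psi_2(w)=\theta$, then \eqref{fourier} gives
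$$D_{\eps_1\psi_1}=\sum_{\theta_i=\theta}\pm\tfrac12N_iQ_i,\qquad D_{\eps_2\psi_2}=\sum_{\theta_i=-\theta}\pm\tfrac12N_iQ_i.$$
By Lemma \ref{cohom}(i), in each summand of \eqref{push} one factor is acyclic for $s=\pm\frac12$ and the other for $s=\pm\frac32$. So $\cL(\eps_1,\eps_2)(t)$ is acyclic for $-4\le t\le-1$.

(2) Let $\cE$ be Ulrich. By (1) and Proposition \ref{equality}(1), $(q^*\cE)^{\vee\vee}$ is a sum of line bundles $\cN(\Theta,\eps_1)\boxtimes\cN(\Theta,\eps_2)$. The direct image of such a line bundle is $\cL(\eps_1,\eps_2)\oplus\cL(\eps_1,\eps_2\psi)$, where $\psi(w)=-1$. Since $\cE$ is reflexive, it is a summand of $q_*((q^*\cE)^{\vee\vee})$. We conclude by the Krull--Schmidt theorem.

(3) For each summand of \eqref{push}, the product of the two polynomials $\frac12(D_{\eps_j\psi_j}+sH)^2+2$, $j=1,2$, has the roots $\pm\frac12,\pm\frac32$. Fixing one of the characters, we see that each polynomial depends on $\psi_j$ only through $\psi_j(w)$.

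Let $\eps$ be $\eps_1$ or $\eps_2$. Changing all the signs $\psi(z_i)$ changes the sign of $D_{\eps\psi}$. Hence $D_{\eps\psi}\cdot H=0$ for every $\psi$. By Fourier inversion on $G$, the pattern $\eps$ takes opposite values on the two curves of each pair, so \eqref{fourier} applies. The polynomial is even, so its roots are $\pm\frac12$ or $\pm\frac32$. Accordingly $|D_{\eps\psi}|^2$ equals $\mu_+$ or $\mu_-$.

Fix $\theta=\psi(w)$. Then $|D_{\eps\psi}|^2$ is a constant function of the independent variables $\psi(z_i)$ and $\psi|_{G_i}$. By \eqref{fourier} it follows that $d_id_j\langle Q_i,Q_j\rangle=0$ for $i\ne j$, and that each $d_i^2$ is constant. By Parseval's identity,
$$(d_i/2)^2=\#\{b\in G_i:\ a'_{i,b}=\theta a_{i,b}\}.$$
For $\theta=\pm1$ these are two squares of integers whose sum $N_i^2$ is a power of $4$. So one of them is zero. In other words, there is a sign $\theta_i'$ with $a'_{i,b}=\theta'_ia_{i,b}$ for all $b$. Moreover, for each $\theta$, the roots $Q_i$ with $\theta'_i=\theta$ are pairwise orthogonal, and $\sum_{\theta_i'=\theta}N_i^2/2$ is $\mu_+$ or $\mu_-$. By \eqref{mu} both values occur.

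Let $\eta$ be the sign giving $\mu_+$, and let $J=\{i:\theta_i'=\eta\}$. We have $6\notin J$, since $128u^2>\mu_+$. Hence $3\in J$, since $Q_3=Q_6$. Neither of $Q_1,Q_2$ is orthogonal to either of $Q_4,Q_5$, so $J$ contains $\{1,2\}$ or $\{4,5\}$. The second case is impossible, since $24u^2>\mu_+$. Therefore $J=\{1,2,3\}$, which means that $\eps$ has type $\eta$. The type is the value of $\psi(w)$ for which the roots are $\pm\frac12$. So the types of $\eps_1$ and $\eps_2$ are opposite.

(4) By (2) we may assume that $\cE=\cL(\eps_1,\eps_2)$ and $\cE'=\cL(\eps_1',\eps_2')$. The sheaf $\mathcal H=\mathcal Hom(\cE,\cE')$ is the invariant part of $q_*(\cN(0,\eps_1\eps_1')\boxtimes\cN(0,\eps_2\eps_2'))$, so it has depth four at the singular points. An extension of reflexive sheaves splits if it splits on the smooth locus $X_{\rm reg}$. Hence $\Ext^1(\cE,\cE'(t))$ embeds in $\Hl^1(X_{\rm reg},\mathcal H(t))=\Hl^1(X,\mathcal H(t))$, which equals
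\begin{equation}\label{ext}
\bigoplus_{\psi_1(w)=\psi_2(w)}\Hl^1\Big(Y\times Y,\ \cO_Y(tH-\tfrac12Z_{\eps_1\eps_1'\psi_1})\boxtimes\cO_Y(tH-\tfrac12Z_{\eps_2\eps_2'\psi_2})\Big).
\end{equation}
By (3), the patterns $\eps_1$ and $\eps_1'\psi_1$ have the same type if and only if $\eps_2$ and $\eps_2'\psi_2$ do. If the types agree, both divisors $Z_{\eps_j\eps_j'\psi_j}$ are unions of quadruples, and neither factor has $\Hl^1$ by Lemma \ref{cohom}(ii). If the types differ, both divisors consist of one pair from each quadruple. By Lemma \ref{cohom}(iii), neither factor has $\Hl^0$ for $t<t_0$, and neither has $\Hl^1$ for $t\ge t_0$. In all cases \eqref{ext} vanishes by the K\"unneth formula.
\end{proof}

We can now prove the main result, which answers Problem \ref{problem}.

\begin{theorem}\label{main}
There is a polarized complex fourfold $(X,H)$ with a finite non-empty set of rank one Ulrich sheaves $\cL_1,\dots,\cL_r$ such that:
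\begin{itemize}
\item[(1)] $K_X$ is ample, and the singular locus of $X$ is a finite non-empty set of points of type $\CC^4/\{\pm1\}$.
\item[(2)] $R_X$ has dimension $5$ and depth $3$. In particular, $X$ is not ACM.
\item[(3)] Every MCM $\widehat R_X$-module is a direct sum of completions of modules $\Gamma_*(\cL_j)$.
\item[(4)] Every ACM sheaf on $X$ is a direct sum of twists of the $\cL_j$. In particular, $X$ is of finite representation type.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X$ be as above, and let the $\cL_j$ be the Ulrich sheaves among the finitely many $\cL(\eps_1,\eps_2)$. Part (1) holds by construction. The vanishing of \eqref{ext} for $\cE=\cE'$ says that $\Hl^1(X,\cO_X(t))=0$ for all $t$, while $\Hl^2(X,\cO_X)$ contains $\Hl^2(Y\times Y,\cO)\ne0$. This proves (2). Part (3) follows from Propositions \ref{equality}(2) and \ref{key}.

For (4), let $\cE\ne0$ be ACM. By (3), the identity of the completion of some $\Gamma_*(\cL_j)$ factors through the completion of $\Gamma_*(\cE)$. Taking components of degree zero, we write the identity of $\cL_j$ as a finite sum of compositions $\cL_j\to\cE(t)\to\cL_j$. Since $\Hom(\cL_j,\cL_j)=\CC$, one of them is an isomorphism. So a twist of $\cL_j$ is a summand of $\cE$, and we conclude by induction on the rank.
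\end{proof}

\begin{corollary}\label{cor}
For every $d\ge5$ there is a complete normal local $\CC$-algebra of dimension $d$ which is not Cohen-Macaulay, has a singular locus of dimension $d-4$, and has a finite non-zero number of indecomposable MCM modules, all of rank one. For every $m\ge4$ there is a polarized variety of dimension $m$ which is of finite representation type and is not ACM.
\end{corollary}

\begin{proof}
Say that a complete local ring $R$ has property $(*)$ if every MCM module is a sum of copies of fixed rank one MCM modules $M_1,\dots,M_r$, and $\Ext^1_R(M_i,M_j)=0$ for all $i,j$. The ring $\widehat R_X$ has property $(*)$ by Theorem \ref{main} and Proposition \ref{key}(4), since a graded extension of MCM modules is recovered from its sheafification.

If $R$ has property $(*)$, so does $R[[z]]$, with the modules $M_j[[z]]$. Indeed, let $N$ be an MCM $R[[z]]$-module and put $M=N/zN$. Since $\Ext^1_R(M,M)=0$, the identity of $M$ lifts step by step to $R$-linear maps $M\to N/z^kN$, and hence to a map $M\to N$. The induced map $M[[z]]\to N$ is an isomorphism, because it is one modulo the regular element $z$. The vanishing of $\Ext^1$ is preserved by flat base change.

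So we can take $\widehat R_X[[z_1,\dots,z_{d-5}]]$. For the second assertion take the cone $\Proj R_X[z_1,\dots,z_{m-4}]$, with $\deg z_k=1$, and argue as in the proof of Theorem \ref{main}(4).
\end{proof}

\begin{finalremark}\label{final}
The divisor $H$ defines a finite morphism but not an embedding. Indeed $t_0>1$, so its sections come from $(B/w)\times(B/w)$. This delay in the appearance of the remaining sections is what makes \eqref{ext} vanish. The singular points are also essential to the construction, because without them the Hilbert polynomial could not distinguish the two types of patterns. We do not know whether there is a normal complex variety of finite representation type which is not ACM and for which $H$ is very ample. Nor do we know whether there is a smooth one, or one of dimension three.
\end{finalremark}

\end{document}
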